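\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\expe}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\scal}[1]{\left\langle #1\right\rangle}
\newcommand{\AC}{W^{1,1}(0,T;X)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Existence and non-existence for implicit sweeping processes without compactness}
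\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the existence theorem of Kunze and Monteiro Marques for state-dependent sweeping processes is false without compactness, in every infinite-dimensional Hilbert space. In the counterexample, a fixed convex body close to the unit ball is translated by an affine function of time and state, and the dependence on the state is arbitrarily small. We also determine which state dependences of class $C^{1,1}$ are admissible. For translations, solutions exist for all convex or prox-regular constraints if and only if the skew-symmetric part of the derivative is compact at every point. In dimension at least three, they are always unique if and only if this part vanishes. For constraints of class $C^{1,1}$, Lipschitz dependence on the state with a small constant suffices for existence and uniqueness.
\end{abstract}

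\section*{Introduction}

Let $X$ be a real Hilbert space with scalar product $\scal{\cdot,\cdot}$ and norm $|\cdot|$. The sweeping process of Moreau \cite{moreau} describes a point $\xi(t)\in X$ pushed in the normal direction by a moving closed set. It is called \emph{implicit}, or \emph{state-dependent}, if the set depends on the point itself:
\begin{equation}\label{i1}
-\dot\xi(t)\in N_{C(t,\xi(t))}(\xi(t)),\qquad \xi(0)=\xi_0\in C(0,\xi_0).
\end{equation}
Here $N_C$ is the normal cone. The standard assumption, in terms of the Hausdorff distance $d_H$, is
\begin{equation}\label{i2}
d_H\big(C(t,\xi),C(t',\xi')\big)\le L_1|t-t'|+L_2|\xi-\xi'|,\qquad L_2<1.
\end{equation}
For convex sets and $L_2=0$, the problem is uniquely solvable in every Hilbert space \cite{moreau}. For $0<L_2<1$, Kunze and Monteiro Marques \cite{kmm98} proved existence under an additional compactness condition, which is automatic if $\dim X<\infty$. They also showed that the bound on $L_2$ cannot be relaxed.

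Their theorem has been extended to non-convex sets in \cite{cmm,jv,nv}, always under a compactness condition. Other existence results use weak continuity with respect to the state \cite{mr} or an order structure \cite{rs}. Compactness can also be traded for smoothness. This was discovered by Brokate, Krej\v c\'\i\ and Schnabel \cite{bks} in the convex case, and extended by Krej\v c\'\i, Monteiro and Recupero \cite{kmr} to prox-regular sets. In \cite{kmr}, the moving set is $u(t)-Z(g(t,u(t),\xi))$ with $Z(w)=\{x:G(x,w)\le1\}$, and both $G$ and $g$ have Lipschitz continuous derivatives. To our knowledge, it has remained undecided whether \eqref{i2} alone implies existence, even for convex sets.

We show that it does not. If $\dim X=\infty$, then for every $\delta\in(0,1)$ there is a moving set
\begin{equation}\label{i3}
C(t,\xi)=Z+u_0+tb+\delta J\xi
\end{equation}
for which \eqref{i1} with $\xi_0=0$ has no solution on any interval $[0,T]$ (Corollary \ref{c:kmm}). Here $u_0,b\in X$, the operator $J$ is linear with $\|J\|=1$, and $Z$ is a symmetric convex body whose boundary is of class $C^{1,\mu}$ for every $\mu<1$. The body can be taken arbitrarily close to the unit ball.

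The example is one case of a characterization. We consider the problem
\begin{equation}\label{P0}
x(t):=u(t)-F(\xi(t))\in Z,\qquad \dot\xi(t)\in N_Z(x(t)),\qquad \xi(0)=\xi_0,
\end{equation}
with a strongly monotone mapping $F:X\to X$ of class $C^{1,1}$. For $F(\xi)=\xi+g(\xi)$, this is \eqref{i1} with $C(t,\xi)=u(t)-Z-g(\xi)$. For general $F$, it is a degenerate sweeping process in the sense of \cite{kmm97,nv}. Put
$$
\curl F(\xi):=DF(\xi)-DF(\xi)^*.
$$
Our main result, Theorem \ref{t:main}, states that
\begin{itemize}
\item Problem \eqref{P0} has a solution for all convex (or all prox-regular) sets $Z$ and all data if and only if $\curl F(\xi)$ is a \emph{compact} operator for every $\xi$;
\item for $\dim X\ge3$, it has at most one solution for all such sets and data if and only if $\curl F=0$.
\end{itemize}
If the shape of the constraint $Z(g(\xi))$ may vary as well, and $g$ takes values in a Hilbert space, then the exact condition for existence is the compactness of $Dg(\xi)$ (Corollary \ref{c:shape}). Finally, all these obstructions disappear if $\nabla_xG$ is Lipschitz continuous. In this case we prove existence and uniqueness for merely Lipschitz continuous $g$ (Theorem \ref{t:smooth}). Thus, of the two smoothness assumptions made in \cite{kmr} to obtain unique solvability, the one on $g$ can be dropped, while the one on $\nabla_xG$ cannot be relaxed to any H\"older condition.

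Several earlier ideas enter the proofs. The mechanism of non-existence, in which small perturbations of ever higher coordinates are amplified, is that of Yorke's counterexample to the Peano theorem \cite{yorke}; see also Godunov \cite{god}. The main work here is to produce this mechanism from the normals of a convex body, although convexity tends to bring trajectories together. We do so by means of a rapidly rotating quadratic form. The existence proof uses the Moreau--Yosida approximation, as in \cite{jv,nv}, and the functional with which Mielke and Theil \cite{mt} proved uniqueness for gradient mappings $F$. Particular examples of non-uniqueness are known for oblique reflection \cite{bek}, for Coulomb friction with a small coefficient \cite{bal}, and for implicit sweeping processes \cite{bks}. Like those in \cite{bek,bal}, ours uses an input which oscillates infinitely often near the initial time.

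Section \ref{s:set} contains the hypotheses, and Section \ref{s:ex} the existence theorem. In Section \ref{s:ode} we construct a convex potential whose oblique gradient flow has no trajectory bounded in the past. It is turned into a constraint in Section \ref{s:non}. The characterization is completed in Section \ref{s:char}, and Section \ref{s:smooth} deals with constraints of class $C^{1,1}$.


\section{Prox-regular constraints}\label{s:set}

\begin{definition}\label{d:prox}
Let $Z\subset X$ be non-empty and closed, and let $x\in Z$. The \emph{proximal normal cone} $N_Z(x)$ consists of all $\nu\in X$ for which there is $\sigma\ge0$ such that
$$
\scal{\nu,z-x}\le\sigma|z-x|^2\qquad\forall z\in Z.
$$
Given $r>0$, the set $Z$ is \emph{$r$-prox-regular} if one can take $\sigma=|\nu|/(2r)$ for all $x\in Z$ and $\nu\in N_Z(x)$. It is \emph{prox-regular} if this holds for some $r>0$.
\end{definition}

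A closed convex set is $r$-prox-regular for every $r$, and $N_Z$ is then the normal cone of convex analysis. If $Z$ is $r$-prox-regular, then every $x$ with $\dist(x,Z)<r$ has a unique nearest point $P_Zx$ in $Z$, see \cite[Theorem 4.1]{prt}, and $x-P_Zx\in N_Z(P_Zx)$.

Let $W$ be a real Banach space. The following problem contains both \eqref{P0} and the implicit problem of \cite{kmr}. Given $u\in\AC$, find $\xi\in\AC$ such that $\xi(0)=\xi_0$ and
\begin{equation}\label{P}
\begin{aligned}
&x(t):=u(t)-F(\xi(t))\in Z(g(t,\xi(t)))&&\text{for all }t\in[0,T],\\
&\dot\xi(t)\in N_{Z(g(t,\xi(t)))}(x(t))&&\text{for a.\,e. }t\in(0,T).
\end{aligned}
\end{equation}
The data $(u,\xi_0)\in\AC\times X$ are \emph{admissible} if $u(0)-F(\xi_0)\in Z(g(0,\xi_0))$. Problem \eqref{P0} is the case where $Z(w)=Z$ does not depend on $w$.

\begin{hyp}\label{h:F}
The mapping $F:X\to X$ is Fr\'echet differentiable, and there are constants $\alpha,M>0$ such that for all $\xi,\eta\in X$ we have
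$$
\|DF(\xi)\|\le M,\qquad \|DF(\xi)-DF(\eta)\|\le M|\xi-\eta|,\qquad \scal{DF(\xi)\eta,\eta}\ge\alpha|\eta|^2.
$$
\end{hyp}

\begin{hyp}\label{h:g}
There are constants $r>0$ and $L,\gamma\ge0$ with $L\gamma<\alpha$, and a non-negative function $a\in L^1(0,T)$, such that
\begin{itemize}
\item[{\rm (i)}] the sets $Z(w)$ are $r$-prox-regular, and $d_H(Z(w),Z(w'))\le L|w-w'|_W$ for all $w,w'\in W$;
\item[{\rm (ii)}] the mapping $g:[0,T]\times X\to W$ satisfies, for all $t\le t'$ and $\xi,\xi'\in X$,
\begin{equation}\label{glip}
|g(t,\xi)-g(t',\xi')|_W\le\int_t^{t'}a(\tau)\dd\tau+\gamma|\xi-\xi'|;
\end{equation}
\item[{\rm (iii)}] the Fr\'echet derivative $D_\xi g(t,\xi)$ exists and is Lipschitz continuous in $\xi$, uniformly in $t$.
\end{itemize}
\end{hyp}

The function $t\mapsto t+\int_0^t(|\dot u|+a)\dd\tau$ and its inverse are increasing and absolutely continuous. Since $N_Z(x)$ is a cone, this change of time gives a bijection between solutions. When proving existence or uniqueness, we may therefore assume that
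\begin{equation}\label{rep}
|\dot u(t)|\le1\quad\text{and}\quad a(t)=1\quad\text{for a.\,e. }t.
\end{equation}
Throughout the paper, $C$ denotes positive constants which may change from line to line.

\begin{lemma}\label{l:proj}
Let $Z,Z'$ be $r$-prox-regular with $d:=d_H(Z,Z')<\infty$. For $y\in Z$, $y'\in Z'$, and $\nu\in N_Z(y)$ we have
\begin{equation}\label{hypo}
\scal{\nu,y'-y}\le|\nu|\Big(d+\frac{d^2+|y-y'|^2}{r}\Big).
\end{equation}
If $\dist(x,Z)<r/4$ and $\dist(x',Z')<r/4$, then $y=P_Zx$ and $y'=P_{Z'}x'$ satisfy
\begin{equation}\label{proj}
|y-y'|^2\le2|x-x'|\,|y-y'|+rd+d^2.
\end{equation}
\end{lemma}

\begin{proof}
For $d'>d$ choose $z\in Z$ with $|z-y'|\le d'$. Then
$$
\scal{\nu,y'-y}\le|\nu|d'+\frac{|\nu|}{2r}\big(d'+|y-y'|\big)^2,
$$
and \eqref{hypo} follows as $d'\to d$. To obtain \eqref{proj}, add \eqref{hypo} with $\nu=x-y$ to the corresponding inequality for $x'-y'\in N_{Z'}(y')$.
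\end{proof}


\section{Existence of solutions}\label{s:ex}

In the next theorem, compactness is required only of two linear operators at each point. No uniformity with respect to the point is assumed.

\begin{theorem}\label{t:ex}
Let Hypotheses \ref{h:F} and \ref{h:g} hold, and let the operators $\curl F(\xi)$ and $D_\xi g(t,\xi)$ be compact for all $t\in[0,T]$ and $\xi\in X$. Then Problem \eqref{P} has a solution for all admissible data.
\end{theorem}

The proof needs two lemmas. The first one shows how the curl enters.

\begin{lemma}\label{l:en}
Let Hypothesis \ref{h:F} hold, let $\xi_1,\xi_2,\xi\in\AC$, and put $\delta_j=|\xi_j-\xi|$. Then, almost everywhere,
\begin{align*}
\frac{\dd}{\dd t}\scal{F(\xi_1)-F(\xi_2),\xi_1-\xi_2}
&\le2\big\langle F(\xi_1)-F(\xi_2),\dot\xi_1-\dot\xi_2\big\rangle\\
&\quad+\big(|\dot\xi_1|+|\dot\xi_2|\big)\Big(|\curl F(\xi)(\xi_1-\xi_2)|+2M(\delta_1^2+\delta_2^2)\Big).
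\end{align*}
\end{lemma}

\begin{proof}
The derivative equals
$$
\big\langle F(\xi_1)-F(\xi_2),\dot\xi_1-\dot\xi_2\big\rangle+\big\langle DF(\xi_1)\dot\xi_1-DF(\xi_2)\dot\xi_2,\xi_1-\xi_2\big\rangle.
$$
Put $A=DF(\xi)$. The second term differs from $\langle\dot\xi_1-\dot\xi_2,A^*(\xi_1-\xi_2)\rangle$ by at most $\frac32M(|\dot\xi_1|+|\dot\xi_2|)(\delta_1^2+\delta_2^2)$. It remains to use $A^*=A-\curl F(\xi)$ and the Taylor estimate
$|F(\xi_1)-F(\xi_2)-A(\xi_1-\xi_2)|\le\frac M2(\delta_1^2+\delta_2^2)$.
\end{proof}

\begin{lemma}\label{l:app}
Let Hypotheses \ref{h:F}, \ref{h:g} and \eqref{rep} hold, let the data be admissible, and put $\ell=(1+L)/(\alpha-L\gamma)$. For every integer $k>4\ell/r$ there is an $\ell$-Lipschitz function $\xi_k:(-\infty,T]\to X$, equal to $\xi_0$ for $t\le0$, such that on $[0,T]$ we have
\begin{equation}\label{yos}
\dot\xi_k=k(x_k-y_k),\qquad |x_k-y_k|\le\ell/k,
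\end{equation}
where $x_k=u-F(\xi_k)$, $w_k(t)=g(t,\xi_k(t-1/k))$, and $y_k=P_{Z(w_k)}x_k$.
\end{lemma}

\begin{proof}
We proceed in time steps of length $1/k$. In each step, $w_k$ is already known and has Lipschitz constant $1+\gamma\ell$. By \eqref{proj}, the right-hand side of the equation in \eqref{yos} is continuous, and Lipschitz continuous in $\xi_k$, as long as $d_k:=\dist(x_k,Z(w_k))<r/4$. Hence a local solution exists. For small $h>0$ we have
$$
d_k(t+h)\le|x_k(t+h)-y_k(t)|+L(1+\gamma\ell)h.
$$
Almost everywhere on the set where $d_k>0$, this gives
$$
\dot d_k\le\Big\langle\dot u-DF(\xi_k)\dot\xi_k,\frac{x_k-y_k}{d_k}\Big\rangle+L(1+\gamma\ell)\le1-\alpha kd_k+L(1+\gamma\ell)=\alpha(\ell-kd_k).
$$
Since $d_k(0)=0$, the bounds $d_k\le\ell/k<r/4$ and $|\dot\xi_k|\le\ell$ persist, and the solution extends to the whole step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
We assume \eqref{rep} and use the functions from Lemma \ref{l:app}. Along a subsequence, $\dot\xi_k\rightharpoonup\dot\xi$ weakly in $L^2(0,T;X)$, where $\xi$ is $\ell$-Lipschitz and $\xi(0)=\xi_0$. Then $\xi_k(t)\rightharpoonup\xi(t)$ for every $t$. Put $x=u-F(\xi)$, $w(t)=g(t,\xi(t))$, $\delta_k=|\xi_k-\xi|$, and
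$$
\theta_k=\frac1k+|\curl F(\xi)(\xi_k-\xi)|+|D_\xi g(t,\xi)(\xi_k-\xi)|_W.
$$
Each $\theta_k$ is a pointwise limit of continuous functions, hence measurable. The sequence is uniformly bounded, and $\theta_k(t)\to0$ for every $t$ because both operators are compact. Thus $\int_0^T\theta_k\dd t\to0$.

We first prove that $\delta_k\to0$. Hypothesis \ref{h:g}\,(ii)--(iii) yields $|w_k-w|_W\le C(\theta_k+\delta_k^2)$. The functions $\omega_{jk}:=\theta_j+\theta_k+\delta_j^2+\delta_k^2$ are uniformly bounded, and by \eqref{yos},
$$
d_H(Z(w_j),Z(w_k))+|F(\xi_j)-F(\xi_k)-(y_k-y_j)|+|y_j-y_k|^2\le C\omega_{jk}.
$$
Since $\dot\xi_k\in N_{Z(w_k)}(y_k)$ and $|\dot\xi_k|\le\ell$, inequality \eqref{hypo} gives
$$
\big\langle F(\xi_j)-F(\xi_k),\dot\xi_j-\dot\xi_k\big\rangle\le\big\langle\dot\xi_j,y_k-y_j\big\rangle+\big\langle\dot\xi_k,y_j-y_k\big\rangle+C\omega_{jk}\le C\omega_{jk}.
$$
From Lemma \ref{l:en} and the strong monotonicity of $F$ we obtain
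\begin{equation}\label{cauchy}
|\xi_j(t)-\xi_k(t)|^2\le C\int_0^t\big(\theta_j+\theta_k+\delta_j^2+\delta_k^2\big)\dd\tau.
\end{equation}
Let $\Delta=\limsup_{k}\delta_k^2$, which is bounded and measurable. We let $j\to\infty$ in \eqref{cauchy}, using weak lower semicontinuity on the left and Fatou's lemma for bounded sequences on the right. The result is
$$
\delta_k^2(t)\le C\int_0^t\big(\theta_k+\Delta+\delta_k^2\big)\dd\tau.
$$
As $k\to\infty$, this gives $\Delta(t)\le2C\int_0^t\Delta\dd\tau$, so that $\Delta=0$ by Gronwall's lemma.

By equicontinuity, $\xi_k\to\xi$ uniformly. Hence $y_k\to x$ and $w_k\to w$ uniformly, and $x(t)\in Z(w(t))$ for all $t$. By \eqref{hypo} there are numbers $\ve_k\to0$ such that for a.\,e. $t$,
$$
\big\langle\dot\xi_k(t),z-x(t)\big\rangle\le\frac{2\ell}{r}|z-x(t)|^2+\ve_k\qquad\forall z\in Z(w(t)).
$$
By Mazur's lemma, suitable convex combinations of the tails of $\{\dot\xi_k\}$ converge to $\dot\xi$ almost everywhere. Therefore $\dot\xi(t)$ satisfies the same inequality without $\ve_k$, that is, $\dot\xi(t)\in N_{Z(w(t))}(x(t))$.
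\end{proof}


\section{Oblique gradient flows}\label{s:ode}

Let $E$ be a real Hilbert space with orthonormal basis $\{e_m:m\ge1\}$. We regard its complexification $H=E\oplus iE$ as a real Hilbert space, with
$\scal{p+iq,p'+iq'}=\scal{p,p'}+\scal{q,q'}$.
The gradient on $H$ is then $\nabla=\nabla_p+i\nabla_q$. In this section a prime on a function of $s$ denotes its derivative, and $O(|s|^{-3})$ stands for a function with norm at most $C|s|^{-3}$.

\begin{proposition}\label{p:phi}
For every $\kappa>0$ there is a smooth function $\Phi:\real\times H\to\real$ such that
\begin{itemize}
\item[{\rm (i)}] $\Phi(s,\cdot)$ is convex for every $s$;
\item[{\rm (ii)}] $\|\partial_s^jD_v^k\Phi(s,v)\|\le C(1+|v|)^{1-k}$ for $j+k\le2$ and all $(s,v)$;
\item[{\rm (iii)}] for no $s_0<0$ is there a bounded $C^1$ function $v:(-\infty,s_0]\to H$ with
\begin{equation}\label{veq}
v'=-v-(1+i\kappa)\nabla\Phi(s,v)+O(|s|^{-3}).
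\end{equation}
\end{itemize}
\end{proposition}

We begin with a smooth variant of Yorke's example \cite{yorke} which tolerates the error term. Fix a non-decreasing function $\chi\in C^\infty(\real)$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Define diagonal operators $\Theta(s)$ on $E$, vectors $f(s)\in E$, and a potential $V:\real\times E\to\real$ by
\begin{gather*}
\Theta(s)e_m=\chi(s+m+1)\,e_m,\qquad f(s)=\sum_{m\ge1}\frac{\chi'(s+m)}{m^2}\,e_m,\\
V(s,y)=2\sqrt{1+|\Theta(s)y|^2}+\scal{f(s),y}.
\end{gather*}
Near any given $s$, at most two entries of $\Theta$ and of $f$ vary. Hence $V$ is smooth, and each of its derivatives is bounded for $y$ in bounded sets, uniformly in $s$. Moreover, $|f(s)|\le Cs^{-2}$ for $s<0$, and
\begin{equation}\label{Vb}
\nabla V(s,y)=\frac{2\Theta(s)^2y}{\sqrt{1+|\Theta(s)y|^2}}+f(s),\qquad|\nabla V|\le C,\qquad|V|\le C(1+|y|).
\end{equation}

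\begin{lemma}\label{l:yorke}
For no $s_0<0$ is there a bounded $C^1$ function $y:(-\infty,s_0]\to E$ with
$$
y'=-y+\nabla V(s,y)+O(|s|^{-3}).
$$
\end{lemma}

\begin{proof}
Suppose that $y$ is such a function. Let $\Pi_m$ be the orthogonal projection onto the span of $e_1,\dots,e_m$. We have $\Pi_mf(s)=0$ for $s\le-m$ and $\Pi_m\Theta(s)=0$ for $s\le-m-1$. For a.\,e. $s\le\min\{-m,s_0\}$ it follows that
$$
|\Pi_my|'\le\big(-1+2\cdot\mathbf 1_{[-m-1,-m]}(s)\big)|\Pi_my|+C|s|^{-3}.
$$
Since $y$ is bounded, we may integrate from $-\infty$, and we find
\begin{equation}\label{low}
|\Pi_my(s)|\le C\expe^2\int_{-\infty}^s\expe^{\sigma-s}|\sigma|^{-3}\dd\sigma\le C|s|^{-3}\qquad\text{for }s\le\min\{-m,s_0\},
\end{equation}
with $C$ independent of $m$. In particular, $y(s)\rightharpoonup0$ weakly as $s\to-\infty$.

For $s\in[-m-1,-m]$, the operator $\Theta(s)$ is the identity on the kernel of $\Pi_m$. By \eqref{low}, both $\Theta y$ and $\Theta^2y$ are therefore equal to $y+O(|s|^{-3})$, and the equation becomes
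\begin{equation}\label{rad}
y'=\beta y+f+O(|s|^{-3}),\qquad\beta(s):=\frac{2}{\sqrt{1+|y(s)|^2}}-1.
\end{equation}

Assume first that $\liminf_{s\to-\infty}|y(s)|>0$. The term $\beta y$ does not affect the direction of $y$, so that $|(y/|y|)'|\le Cs^{-2}$ near $-\infty$. Hence $y/|y|$ converges strongly to a unit vector as $s\to-\infty$. This is impossible, because $y/|y|$ converges weakly to $0$.

Thus $\liminf_{s\to-\infty}|y(s)|=0$. We can then choose $s_1\le s_0$ such that $|y(s_1)|<1$ and $|y'-\beta y|<\sqrt2-1$ on $(-\infty,s_1]$. At every point of this half-line where $|y|=1$, we have $\beta=\sqrt2-1$ and hence $|y|'>0$. So $|y|$ cannot pass from values $\ge1$ to values $<1$. Consequently $|y|<1$ and $1/3\le\beta\le1$ on $(-\infty,s_1]$.

Let $m\ge2$ satisfy $-m/2\le s_1$, and put $B(s)=\exp\big(-\int_{-m}^s\beta\dd\sigma\big)$. On $[-m,-m/2]$ we have $\expe^{-(s+m)}\le B(s)\le\expe^{-(s+m)/3}$. We take the scalar product of \eqref{rad} with $Be_m$ and integrate over this interval:
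\begin{align*}
B(-m/2)\scal{y(-m/2),e_m}-\scal{y(-m),e_m}&\ge\frac1{m^2}\int_{-m}^{-m+1}B(s)\chi'(s+m)\dd s-\frac{C}{m^3}\\
&\ge\frac{1}{\expe\,m^2}-\frac{C}{m^3}.
\end{align*}
By \eqref{low}, the left-hand side is at most $\expe^{-m/6}+Cm^{-3}$. For large $m$ this is a contradiction.
\end{proof}

The potential $-V$ is concave. We now make it convex by adding a large quadratic form. The form is chosen so that, in a rotating frame, it has no effect on the motion in $E$.

\begin{proof}[Proof of Proposition \ref{p:phi}]
For $\eta=p+iq\in H$ put
$$
Q(\eta)=\frac{|\kappa p+q|^2}{2\kappa(1+\kappa^2)}+\frac{|q|^2}{2\kappa},\qquad\text{so that}\qquad
\nabla Q(\eta)=\frac{(\kappa+i)(\kappa p+q)}{\kappa(1+\kappa^2)}+\frac{iq}{\kappa}.
$$
The function $\sqrt Q$ is an equivalent Hilbert norm on $H$. Since $(1+i\kappa)(\kappa+i)=i(1+\kappa^2)$, we have
\begin{equation}\label{Qid}
(1+i\kappa)\nabla Q(\eta)=i\eta+\frac{2}{\kappa}\,iq.
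\end{equation}
For $R\ge1$ put
$$
U(s,\eta)=\frac{1-\chi(|\eta|/R-1)}{1+\kappa^2}\,V(s,p-\kappa q).
$$
This function vanishes for $|\eta|\ge2R$, and
\begin{equation}\label{Uid}
(1+i\kappa)\nabla U(s,\eta)=\nabla V(s,p-\kappa q)\in E\qquad\text{for }|\eta|<R.
\end{equation}
By \eqref{Vb}, we have $|(1+i\kappa)\nabla U|\le M_1$ with $M_1$ independent of $R$. We fix $R=M_1+2$.

Let $h:[0,\infty)\to\real$ be smooth, convex and non-decreasing, equal to $\varrho^2$ for $0\le\varrho\le\sup_{|\eta|\le3R}\sqrt{Q(\eta)}$, and affine for large $\varrho$. Then $h(\sqrt Q)$ is smooth and convex, and it equals $Q$ for $|\eta|\le3R$. Its gradient is $\vartheta(\eta)\nabla Q(\eta)$, where $\vartheta\ge0$, and $\vartheta=1$ for $|\eta|\le3R$. The second derivative $D_\eta^2U$ is bounded, and $D^2Q$ is coercive. We may therefore fix $\Omega>0$ so large that
$$
\Phi_0(s,\eta):=\Omega\,h\big(\sqrt{Q(\eta)}\big)-U(s,\eta)
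$$
satisfies $D_\eta^2\Phi_0\ge0$ everywhere. We define
$$
\Phi(s,v)=\Phi_0\big(s,\expe^{i\Omega s}v\big).
$$
Then (i) holds. The derivatives of $\Phi$ are bounded for $v$ in bounded sets, uniformly in $s$. For large $|v|$ we have $\Phi(s,v)=c_1\sqrt{Q(\expe^{i\Omega s}v)}+c_2$ with constants $c_1,c_2$, and (ii) follows by homogeneity.

Suppose that $v$ is a bounded solution of \eqref{veq}. By \eqref{Qid}, the function $\eta=p+iq:=\expe^{i\Omega s}v$ satisfies
\begin{equation}\label{eta}
\eta'=-\eta+i\Omega\eta-\Omega\vartheta(\eta)\Big(i\eta+\frac2\kappa\,iq\Big)+(1+i\kappa)\nabla U(s,\eta)+O(|s|^{-3}).
\end{equation}
After decreasing $s_0$, the last term has norm at most $1$. Since $\scal{i\eta,\eta}=0$ and $\scal{iq,\eta}=|q|^2$, we obtain $|\eta|'\le-|\eta|+M_1+1$ almost everywhere. As $\eta$ is bounded, this implies $|\eta|\le M_1+1<R$ on $(-\infty,s_0]$. Hence $\vartheta(\eta)=1$, and by \eqref{Uid} equation \eqref{eta} splits into
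$$
p'=-p+\nabla V(s,p-\kappa q)+O(|s|^{-3}),\qquad q'=-\Big(1+\frac{2\Omega}{\kappa}\Big)q+O(|s|^{-3}).
$$
Integrating the second equation from $-\infty$ gives $q=O(|s|^{-3})$. Then $p'=-p+\nabla V(s,p)+O(|s|^{-3})$, which contradicts Lemma \ref{l:yorke}.
\end{proof}


\section{Non-existence of solutions}\label{s:non}

Let $B_2=\{x\in X:|x|<2\}$. The aim of this section is the following converse to Theorem \ref{t:ex}.

\begin{theorem}\label{t:non}
Let Hypothesis \ref{h:F} hold, and let $\xi_0\in X$ be a point at which $\curl F(\xi_0)$ is not compact. Then there exist
\begin{itemize}
\item a bounded closed convex set $Z=-Z$ with non-empty interior, whose boundary is of class $C^{1,\mu}$ for every $\mu\in(0,1)$, and
\item an affine function $u:\real\to X$ with $u(0)-F(\xi_0)\in Z$,
\end{itemize}
such that Problem \eqref{P0} has no solution $\xi\in\AC$ for any $T>0$.

If $DF(\xi_0)+DF(\xi_0)^*=2I$, then one can take $Z=\{x\in B_2:|x|^2+2\Psi(x)\le1\}$ with $\Psi$ arbitrarily small in $C^{1,\mu}(B_2)$, for any given $\mu\in(0,1)$.
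\end{theorem}

We first normalize $F$. Let $S$ be the symmetric part of $DF(\xi_0)$, so that $S\ge\alpha I$. Put
\begin{gather*}
\tilde\xi=S^{1/2}(\xi-\xi_0),\qquad\tilde u=S^{-1/2}(u-F(\xi_0)),\qquad\tilde Z=S^{-1/2}Z,\\
\tilde F(\tilde\xi)=S^{-1/2}\big(F(\xi)-F(\xi_0)\big).
\end{gather*}
This substitution preserves the products $\langle\dot\xi,z-x\rangle$, and hence the form of Problem \eqref{P0}. The mapping $\tilde F$ satisfies Hypothesis \ref{h:F} with other constants, and $\curl\tilde F(0)=S^{-1/2}\curl F(\xi_0)S^{-1/2}$. We may thus assume that
\begin{equation}\label{norm}
\xi_0=0,\qquad F(0)=0,\qquad A:=DF(0)=I+K,\qquad K^*=-K.
\end{equation}
In this section $K$ is not compact. We fix two orthonormal vectors $n,e_0\in X$.

\begin{lemma}\label{l:sub}
There are $\kappa>0$ and a closed subspace of $X$, isometrically identified with the space $H$ of Section \ref{s:ode}, such that the orthogonal projection $P:X\to H$ satisfies
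\begin{equation}\label{PA}
Pn=Pe_0=PAn=0,\qquad PAz=(1+i\kappa)z\quad\forall z\in H.
\end{equation}
\end{lemma}

\begin{proof}
Let $2\kappa>0$ be the distance of $K$ from the compact operators. We choose unit vectors $e_m,e_m'$ for $m\ge1$ by induction. Let $Y$ be the orthogonal complement of $n$, $e_0$, the vectors already chosen, and the images of all these under $K$. Let $P_Y$ be the orthogonal projection onto $Y$. The operator $K-P_YKP_Y$ has finite rank, so there is a unit vector $e_m\in Y$ with $|P_YKe_m|\ge\kappa$. The vector $P_YKe_m$ lies in the infinite-dimensional space $Y\cap e_m^\perp$. This space therefore contains a unit vector $e_m'$ with $\scal{Ke_m,e_m'}=\kappa$.

Let $H$ be the closed span of the orthonormal system $\{e_m,e_m':m\ge1\}$, and put $ie_m:=e_m'$. By construction, $H$ is orthogonal to $n$, $e_0$, and $Kn$. Since $K^*=-K$, we have $PKe_m=\kappa e_m'$ and $PKe_m'=-\kappa e_m$, and \eqref{PA} follows.
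\end{proof}

The input will be
\begin{equation}\label{input}
u(t)=n+tb,\qquad b:=e_0+An.
\end{equation}
Note that $\scal{b,n}=1$. The function
$$
\lambda(\xi,\nu):=\frac{\scal{b,\nu}}{\scal{DF(\xi)\nu,\nu}}
$$
is Lipschitz continuous near $(0,n)$, and $\lambda(0,n)=1$. Near $t=0$ there is thus a unique solution of
\begin{equation}\label{ref}
\dot\xi_*=\lambda(\xi_*,x_*)\,x_*,\qquad x_*=u-F(\xi_*),\qquad\xi_*(0)=0.
\end{equation}
For $t\ge0$ this is the motion for the unit ball. We are going to deform the ball along its path.

The derivative $\dot x_*=b-DF(\xi_*)\dot\xi_*$ is Lipschitz continuous, with $x_*(0)=n$ and $\dot x_*(0)=e_0$. Hence $\tau_*:=\scal{x_*,e_0}$ has an inverse of class $C^{1,1}$ near $0$. There is consequently a function $\hat z:\real\to H$, with bounded and Lipschitz continuous derivative, such that
\begin{equation}\label{zhat}
Px_*(t)=\hat z(\tau_*(t))\ \text{ for small }|t|,\qquad\hat z(0)=\hat z'(0)=0.
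\end{equation}
We introduce the coordinates
$$
\Gamma:X\to\real\times H,\qquad\Gamma(x)=\big(\scal{x,e_0},\,Px-\hat z(\scal{x,e_0})\big).
$$
The first one serves as a clock, and the second measures the deviation from the path $x_*$. For a parameter $\ve\in(0,1)$ and for $\tau>0$ put
\begin{equation}\label{scale}
s=-\tau^{-1/3},\qquad\Lambda=\frac{\dd s}{\dd\tau}=\frac{s^4}{3},\qquad\rho=\ve\,\expe^{s}.
\end{equation}
With $\Phi$ from Proposition \ref{p:phi}, we define
$$
\psi(\tau,z)=\begin{cases}\Lambda\rho^2\,\Phi(s,z/\rho)&\text{for }\tau>0,\\0&\text{for }\tau\le0,\end{cases}
\qquad\Psi(x)=\psi(\Gamma(x))+\psi(\Gamma(-x)),
$$
and finally
\begin{equation}\label{Z}
G(x)=|x|^2+2\Psi(x),\qquad Z=\{x\in B_2:G(x)\le1\}.
\end{equation}

\begin{lemma}\label{l:body}
For every $\mu\in(0,1)$ we have $\|\Psi\|_{C^{1,\mu}(B_2)}\le C_\mu\ve^{1-\mu}$. Moreover, $\Psi(n)=0$ and $\nabla\Psi(n)=0$. For small $\ve$, the function $G$ is convex on $B_2$, the set $Z$ has the properties listed in Theorem \ref{t:non}, and for $x\in Z$ we have
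\begin{equation}\label{NZ}
N_Z(x)=\begin{cases}\{0\}&\text{if }G(x)<1,\\ [0,\infty)\,\big(x+\nabla\Psi(x)\big)&\text{if }G(x)=1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $\ve$. On functions of $s$ and $v=z/\rho$, the derivative $\partial_\tau$ acts as $\Lambda(\partial_s-\scal{v,\nabla_v})$. For $0<\tau\le2$, the first two derivatives of $\Lambda$ with respect to $s$ are bounded by $C\Lambda$. Proposition \ref{p:phi}\,(i)--(ii) thus gives
\begin{equation}\label{psib}
\begin{aligned}
|\partial_\tau^j\psi|&\le C\Lambda^{1+j}\rho\,(\rho+|z|)&&\text{for }j=0,1,2,\\
|\partial_\tau^j\nabla_z\psi|&\le C\Lambda^{1+j}\rho&&\text{for }j=0,1,\\
0\le D_z^2\psi&\le C\Lambda I.
\end{aligned}
\end{equation}
The set $\Gamma(B_2)$ lies in a cylinder $\mathcal O=[-2,2]\times\{|z|\le C\}$, and $\Lambda^k\rho\le C\ve\tau^2$ for $0\le k\le3$. It follows that $\psi$ is of class $C^1$ on $\mathcal O$, also across $\tau=0$, with $|\psi|+|\nabla\psi|\le C\ve$. Both $\psi$ and $\nabla\psi$ vanish for $\tau\le0$, which proves the claim about $n$.

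On $\mathcal O$, the function $\partial_\tau\psi$ is $C\ve$-Lipschitz in $(\tau,z)$, while $\nabla_z\psi$ is $C\ve$-Lipschitz in $\tau$ and monotone in $z$. Hence
\begin{equation}\label{semi}
\scal{\nabla\psi(\omega)-\nabla\psi(\omega'),\omega-\omega'}\ge-C\ve|\omega-\omega'|^2\qquad\forall\omega,\omega'\in\mathcal O.
\end{equation}
For $\tau>0$ we also have
$$
|\nabla_z\psi(\tau,z)-\nabla_z\psi(\tau,z')|\le C\Lambda\min\{\rho,|z-z'|\}\le C\Lambda\rho^{1-\mu}|z-z'|^\mu\le C_\mu\ve^{1-\mu}|z-z'|^\mu.
$$
Since $D\Gamma$ is bounded and Lipschitz continuous, the $C^{1,\mu}$ bound for $\Psi$ follows.

For $x,x'\in B_2$, each of the vectors $D\Gamma(x)(x-x')$ and $D\Gamma(x')(x-x')$ differs from $\Gamma(x)-\Gamma(x')$ by at most $C|x-x'|^2$. Together with \eqref{semi} and $|\nabla\psi|\le C\ve$, this yields
$$
\scal{\nabla\Psi(x)-\nabla\Psi(x'),x-x'}\ge-C\ve|x-x'|^2.
$$
For small $\ve$, the even function $G$ is therefore convex on $B_2$. Furthermore, $Z$ lies between the balls of radii $1/2$ and $3/2$ centered at $0$, and $\nabla G\ne0$ where $G=1$. The remaining assertions follow.
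\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
Fix a small $\ve$, and let $u$ and $Z$ be given by \eqref{input} and \eqref{Z}. The data are admissible, since $G(n)=1$. Suppose that $\xi\in\AC$ solves \eqref{P0}. We show that a rescaling of this solution contradicts Proposition \ref{p:phi}\,(iii). We decrease $T$ whenever necessary, and the constants may now depend on $\ve$.

\smallskip\noindent\emph{Step 1: the solution stays on the boundary.}
Put $\nu(t)=x(t)+\nabla\Psi(x(t))$. This function is continuous and $\nu(0)=n$, so we may assume that $\scal{b,\nu}>0$ on $[0,T]$. On any interval where $G(x)<1$, the function $\xi$ is constant, and $\frac{\dd}{\dd t}G(x)=2\scal{\nu,b}>0$. But $G(x)=1$ at the left endpoint of a maximal such interval, so no such interval exists. Thus $G(x(t))=1$ for all $t$. Differentiating this identity and using \eqref{NZ}, we obtain
\begin{equation}\label{ode}
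\dot\xi=\lambda(\xi,\nu)\,\nu.
\end{equation}
In particular, $\xi$ and $x$ are of class $C^1$, and $\dot x(0)=e_0$.

Put $(\tau(t),z(t))=\Gamma(x(t))$. Then $\tau(0)=0$, and we may assume that $1/2\le\dot\tau\le2$. From now on $t>0$, and the quantities \eqref{scale} are evaluated at $\tau(t)$. Since $\tau>0$, the second term in the definition of $\Psi$ vanishes near $x(t)$, and
\begin{equation}\label{gradPsi}
\nabla\Psi(x)=\nabla_z\psi+\big(\partial_\tau\psi-\scal{\nabla_z\psi,\hat z'(\tau)}\big)e_0,\qquad\nabla_z\psi=\Lambda\rho\,\nabla\Phi(s,z/\rho).
\end{equation}

\smallskip\noindent\emph{Step 2: the deviation from $\xi_*$ is of order $\rho$.}
Put $\zeta=\xi-\xi_*$, and write $\lambda=\lambda(\xi,\nu)$ and $\lambda_*=\lambda(\xi_*,x_*)$. By \eqref{zhat} we have
\begin{equation}\label{zz}
z=P(x-x_*)-\big(\hat z(\tau)-\hat z(\tau_*)\big),\qquad|x-x_*|+|\tau-\tau_*|+|z|\le C|\zeta|.
\end{equation}
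The functions $\Lambda^2\rho$ and $1/\Lambda$ are bounded. Hence \eqref{psib} and \eqref{gradPsi} give $|\nabla\Psi(x)|\le C(\Lambda\rho+|\zeta|)$. Comparing \eqref{ode} with \eqref{ref}, we find
$$
|\dot\zeta|+|\lambda-\lambda_*|\le C(|\zeta|+\Lambda\rho).
$$
Now $\dot\rho=\Lambda\rho\dot\tau\ge\Lambda\rho/2$, and $\rho\to0$ as $t\to0$. Therefore $|\zeta(t)|\le C\int_0^t|\zeta|\dd t'+C\rho$. Since $\rho$ is increasing, Gronwall's lemma yields
\begin{equation}\label{apr}
|\zeta|+|z|\le C\rho,\qquad|\dot\zeta|+|\lambda-\lambda_*|\le C\Lambda\rho.
\end{equation}

\smallskip\noindent\emph{Step 3: the rescaled equation.}
We write $\mathcal E$ for any term with norm at most $C\tau\Lambda\rho$. Since $\tau\Lambda=|s|/3\to\infty$ as $t\to0$, every term of order $\rho$ is of this type. So is $\partial_\tau\psi$, which is of order $\Lambda^2\rho^2$ by \eqref{psib} and \eqref{apr}. As $\Lambda\rho\le C\tau$ and $t\le2\tau$, we also have
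$$
|\lambda-1|+|x_*-n|+\|DF(\xi)-A\|+|\hat z'(\tau)|\le C\tau.
$$
From \eqref{gradPsi} we obtain $\nabla\Psi(x)=\nabla_z\psi+\mathcal E$. Using \eqref{zz} and \eqref{apr}, we compute
\begin{align*}
\dot\zeta&=\lambda\nabla\Psi(x)+\lambda(x-x_*)+(\lambda-\lambda_*)x_*=\nabla_z\psi+(\lambda-\lambda_*)n+\mathcal E,\\
\dot x-\dot x_*&=-DF(\xi)\dot\zeta-\big(DF(\xi)-DF(\xi_*)\big)\dot\xi_*=-A\dot\zeta+\mathcal E.
\end{align*}
In particular $|\dot\tau-\dot\tau_*|\le C\Lambda\rho$, and hence $|\dot\tau-1|\le C\tau$. We differentiate the identity in \eqref{zz} and apply \eqref{PA}:
\begin{align*}
\dot z&=P(\dot x-\dot x_*)-\hat z'(\tau)(\dot\tau-\dot\tau_*)-\big(\hat z'(\tau)-\hat z'(\tau_*)\big)\dot\tau_*\\
&=-PA\big(\nabla_z\psi+(\lambda-\lambda_*)n\big)+\mathcal E\\
&=-(1+i\kappa)\Lambda\rho\,\nabla\Phi(s,z/\rho)+\mathcal E.
\end{align*}

The mapping $t\mapsto s$ is a $C^1$ diffeomorphism of $(0,T]$ onto a half-line $(-\infty,s_0]$ with $s_0<0$, and $\dot s=\Lambda\dot\tau$. By \eqref{apr}, $v:=z/\rho$ is a bounded $C^1$ function of $s$. It satisfies
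$$
\frac{\dd v}{\dd s}=-v+\frac{\dot z}{\Lambda\rho\dot\tau}=-v-(1+i\kappa)\nabla\Phi(s,v)+O(\tau),
$$
where we used the boundedness of $\nabla\Phi$. Since $\tau=|s|^{-3}$, this contradicts Proposition \ref{p:phi}\,(iii).

The last assertion of the theorem follows from Lemma \ref{l:body}, because the normalization does not change $Z$ if $S=I$.
\end{proof}

\begin{corollary}\label{c:kmm}
Let $\dim X=\infty$ and $\delta\in(0,1)$. Let $J$ be any non-compact operator on $X$ with $J^*=-J$ and $\|J\|=1$. Then there are $u_0,b\in X$ and a convex body $Z$, arbitrarily close to the unit ball in the sense of Theorem \ref{t:non}, with the following property. The sets \eqref{i3} satisfy \eqref{i2} with $L_2=\delta$ and $0\in C(0,0)$, but Problem \eqref{i1} with $\xi_0=0$ has no absolutely continuous solution on any interval $[0,T]$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:non} to $F=I-\delta J$, and write $u(t)=u_0+tb$. Since $Z=-Z$, Problem \eqref{P0} is the same as \eqref{i1} with the sets \eqref{i3}.
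\end{proof}

Such operators exist whenever $\dim X=\infty$: given an orthonormal system $\{e_m,e'_m:m\ge1\}$, put
\begin{equation}\label{J}
Je_m=e'_m,\qquad Je'_m=-e_m,\qquad J=0\ \text{ on the orthogonal complement.}
\end{equation}

\begin{remark}
Allowing jumps does not restore existence in Corollary \ref{c:kmm}. A right-continuous solution $\xi$ of bounded variation solves the explicit sweeping process driven by $t\mapsto C(t,\xi(t))$. By \cite{moreau}, its variation on any interval is at most that of the moving set. Hence $(1-\delta)\Var_{[t,t']}\xi\le|b|(t'-t)$, and $\xi$ would be a Lipschitz continuous solution.
\end{remark}


\section{Necessary and sufficient conditions}\label{s:char}

For uniqueness, any non-zero curl is an obstruction, and a circular cone detects it.

\begin{proposition}\label{p:two}
Let Hypothesis \ref{h:F} hold, let $\dim X\ge3$, and let $\curl F(\xi_0)\ne0$. Then there are a bounded closed convex set $Z$ with non-empty interior and a Lipschitz continuous input $u$ for which Problem \eqref{P0} has two distinct solutions.
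\end{proposition}

\begin{proof}
We may assume \eqref{norm} with $K\ne0$. Choose a three-dimensional subspace $Y$ containing some vector $e$ together with $Ke\ne0$, and let $P_Y$ be the orthogonal projection onto $Y$. The operator $P_YK|_Y$ is skew-symmetric and non-zero. We can thus identify $Y$ with $\mathbb C\times\real$ in such a way that $F_Y:=P_YF|_Y$ satisfies
$$
DF_Y(0)(z,h)=\big((1+i\kappa)z,h\big)
$$
with some $\kappa>0$. In particular, $F_Y$ has an inverse of class $C^1$ near $0$. Put
$$
\mathcal C=\{(z,h)\in Y:|z|\le h\},\qquad Z=\{x\in X:|x|\le1,\ P_Yx\in\mathcal C\}.
$$
For $x\in Z$, the cone $N_Z(x)$ contains the normal cone to $\mathcal C$ in $Y$ at $P_Yx$. At the vertex, the latter is $-\mathcal C=\{(z,h):|z|\le-h\}$.

The number $\varsigma=(1-i\omega)/(1+i\kappa)$ has real part $(1-\omega\kappa)/(1+\kappa^2)$, and we choose $\omega\in\real$ so that this equals $-3$. We then fix $\lambda>0$ so large that $|\lambda+\varsigma|\le\lambda-2$. With $\theta(t)=-\omega\log t$, we define for small $t>0$
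$$
x_1(t)=t\,\big(\expe^{i\theta(t)},1\big),\qquad\xi_1(t)=\lambda\int_0^t\big(\expe^{i\theta(\tau)},-1\big)\dd\tau,\qquad u=x_1+F(\xi_1).
$$
These functions are Lipschitz continuous and tend to $0$ as $t\to0$. The vector $\dot\xi_1$ is an outward normal to $\mathcal C$ at $x_1$, so $\xi_1$ is a solution.

Now put $\xi_2=F_Y^{-1}(x_1+F_Y(\xi_1))$ and $x_2=u-F(\xi_2)$. Then $\xi_2(0)=0$ and $P_Yx_2=0$, so that $x_2(t)\in Z$ for small $t$. As $t\to0$, we have
$$
\dot\xi_2=DF_Y(0)^{-1}\dot x_1+\dot\xi_1+o(1)=\big((\lambda+\varsigma)\expe^{i\theta},\,1-\lambda\big)+o(1).
$$
By the choice of $\lambda$, this vector lies in $-\mathcal C$ for small $t$. Hence $\xi_2$ is a solution as well, and $\xi_2\ne\xi_1$ because $x_1\ne0$. The input and both solutions are continued by constants to $[0,T]$.
\end{proof}

Combining the preceding results, we obtain the main theorem.

\begin{theorem}\label{t:main}
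Let Hypothesis \ref{h:F} hold. The following statements are equivalent.
\begin{itemize}
\item[{\rm (a)}] The operator $\curl F(\xi)$ is compact for every $\xi\in X$.
\item[{\rm (b)}] Problem \eqref{P0} has a solution for every prox-regular set $Z$, every $T>0$, and all admissible data.
\item[{\rm (c)}] For every bounded closed convex set $Z$ with non-empty interior, and all admissible data with $u$ affine, Problem \eqref{P0} has a solution on some interval $[0,T]$.
\end{itemize}
If $\dim X\ge3$, then the following statements are also equivalent.
\begin{itemize}
\item[{\rm (a$'$)}] $\curl F=0$ on $X$, that is, $F$ is a gradient.
\item[{\rm (b$'$)}] Problem \eqref{P0} has exactly one solution for every prox-regular set $Z$, every $T>0$, and all admissible data.
\item[{\rm (c$'$)}] Problem \eqref{P0} has at most one solution for every bounded closed convex set $Z$ with non-empty interior, every $T>0$, and all admissible data.
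\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{t:ex} with $g=0$ gives (a)$\Rightarrow$(b). Theorem \ref{t:non} gives (c)$\Rightarrow$(a), and Proposition \ref{p:two} gives (c$'$)$\Rightarrow$(a$'$). The implications (b)$\Rightarrow$(c) and (b$'$)$\Rightarrow$(c$'$) are trivial.

Under (a$'$), existence follows from Theorem \ref{t:ex}, and uniqueness follows by the argument of \cite{mt}. Indeed, let $\xi_1,\xi_2$ be two solutions. Then $F(\xi_1)-F(\xi_2)=x_2-x_1$, and Lemma \ref{l:en} with $\xi=\xi_1$ and Definition \ref{d:prox} yield
$$
\frac{\dd}{\dd t}\scal{F(\xi_1)-F(\xi_2),\xi_1-\xi_2}\le\Big(\frac{M^2}{r}+2M\Big)\big(|\dot\xi_1|+|\dot\xi_2|\big)|\xi_1-\xi_2|^2.
$$
By strong monotonicity and Gronwall's lemma, $\xi_1=\xi_2$.
\end{proof}

If the family $Z(w)$ is arbitrary, then compactness is needed for the whole derivative.

\begin{corollary}\label{c:shape}
Let $W$ be a Hilbert space, and let $g:X\to W$ have a Lipschitz continuous derivative with $\|Dg\|\le\gamma$. Consider Problem \eqref{P} with $F=I$. It has a solution for all families $Z(w)$ satisfying Hypothesis \ref{h:g}\,{\rm(i)} with $L\gamma<1$, and all admissible data, if and only if $Dg(\xi)$ is compact for every $\xi\in X$. The same holds if only convex sets are allowed.
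\end{corollary}

\begin{proof}
Sufficiency is contained in Theorem \ref{t:ex}. Suppose that $Dg(\xi_0)$ is not compact. Then neither is the non-negative operator $S=Dg(\xi_0)^*Dg(\xi_0)$. By the spectral theorem, there are $\sigma>0$ and an orthonormal system $\{e_m,e_m':m\ge1\}$ with $\scal{Se_m,e_m}\ge\sigma$ and $\scal{Se'_m,e'_m}\ge\sigma$. Let $J$ be given by \eqref{J}, and put $B=\delta JDg(\xi_0)^*$, where $\delta>0$ is so small that $\|B\|\gamma<1$.

The mapping $F_1=I+Bg$ satisfies Hypothesis \ref{h:F}, and $\curl F_1(\xi_0)=\delta(JS+SJ)$. This operator is not compact, because
$$
\scal{(JS+SJ)e_m,e_m'}=\scal{Se_m,e_m}+\scal{Se_m',e_m'}\ge2\sigma.
$$
Let $Z$ and $u$ be given by Theorem \ref{t:non} for $F_1$. The convex sets $Z(w)=Z+Bw$ satisfy Hypothesis \ref{h:g}\,(i) with $L=\|B\|$. For these sets, Problem \eqref{P} with $F=I$ is Problem \eqref{P0} with $F_1$, which has no solution.
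\end{proof}

\begin{remark}
Let $A$ be a bounded coercive linear operator, and let $j$ be a continuous sublinear functional. For $F=A$ and $Z=\partial j(0)$, Problem \eqref{P0} is the variational inequality
$$
\big\langle A\xi-u,\eta-\dot\xi\big\rangle+j(\eta)-j(\dot\xi)\ge0\qquad\forall\eta\in X.
$$
For symmetric $A$, this is the basic model of elastoplasticity with hardening \cite{hr}. In the stationary theory of Lions and Stampacchia \cite{ls}, symmetry is not needed. By Theorem \ref{t:main}, the rate-independent inequality is solvable for all $j$ and all admissible data precisely when $A-A^*$ is compact. Otherwise it fails for some equivalent norm $j$ and some affine load. The set $Z$ constructed above is not defined by a pointwise constraint in a function space, so the theorem does not decide the solvability of particular non-associated models of plasticity.
\end{remark}


\section{Constraints of class $C^{1,1}$}\label{s:smooth}

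We return to the setting of \cite{bks,kmr}, where $F=I$ and $Z(w)=\{x\in X:G(x,w)\le1\}$.

\begin{hyp}\label{h:G}
The function $G:X\times W\to\real$ is Fr\'echet differentiable in $x$, and $\nabla_xG$ is bounded and Lipschitz continuous on $X\times W$. There are constants $c,K_1>0$ such that
\begin{itemize}
\item[{\rm (i)}] $|\nabla_xG(x,w)|\ge c$ whenever $G(x,w)=1$;
\item[{\rm (ii)}] $|G(x,w)-G(x,w')|\le K_1|w-w'|_W$ for all $x\in X$ and $w,w'\in W$;
\item[{\rm (iii)}] the mapping $g$ satisfies \eqref{glip} with $K_1\gamma<c$.
\end{itemize}
\end{hyp}

The cone $N_{Z(w)}(x)$ is then the half-line generated by $\nabla_xG(x,w)$ if $G(x,w)=1$, and it is $\{0\}$ if $G(x,w)<1$. The inequality $K_1\gamma<c$ is the smallness condition of \cite[Theorem 4.4]{kmr}, and the dependence of $g$ on $u(t)$ allowed there can be included in the dependence on $t$. That theorem also requires $\nabla_wG$ and the derivatives of $g$ to be Lipschitz continuous. Here they need not exist.

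\begin{theorem}\label{t:smooth}
Under Hypothesis \ref{h:G}, Problem \eqref{P} with $F=I$ has exactly one solution for all admissible data.
\end{theorem}

We treat the problem as one of oblique reflection, with a regular field of directions in a non-smooth domain. Finite-dimensional problems of this type, with smoother fields, were studied by Dupuis and Ishii \cite{di}.

\begin{proof}
We assume \eqref{rep}. The functions
$$
\phi(t,\xi)=G\big(u(t)-\xi,g(t,\xi)\big)-1,\qquad\nu(t,\xi)=\nabla_xG\big(u(t)-\xi,g(t,\xi)\big)
$$
are Lipschitz continuous with some constant $C_0$, and $\nu$ is bounded. A function $\xi\in\AC$ satisfies \eqref{P} if and only if there is an absolutely continuous real function $\ell$ such that, almost everywhere,
\begin{equation}\label{sko}
\dot\xi=\dot\ell\,\nu(t,\xi),\qquad\dot\ell\ge0,\qquad\phi(t,\xi)\le0,\qquad\dot\ell\,\phi(t,\xi)=0.
\end{equation}
Put $c_0=c(c-K_1\gamma)/2$ and $C_1=C_0/c_0$. We prove that from every point $(t_0,\xi^0)$ with $t_0<T$ and $\phi(t_0,\xi^0)\le0$ there starts a unique local solution, and that $\dot\ell\le C_1$. This uniform bound allows us to continue the solution to $[0,T]$. If $\phi(t_0,\xi^0)<0$, then the only local solution is constant. Assume therefore that $\phi(t_0,\xi^0)=0$.

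For $h\ge0$ and $\bar\nu\in X$, Hypothesis \ref{h:G} gives
$$
\phi(t,\xi+h\bar\nu)-\phi(t,\xi)\le-h\scal{\nu(t,\xi),\bar\nu}+K_1\gamma h|\bar\nu|+Ch^2|\bar\nu|^2.
$$
At $(t_0,\xi^0)$ we have $|\nu|^2-K_1\gamma|\nu|\ge2c_0$. Hence there are $h_0>0$ and a neighborhood $\mathcal U$ of $(t_0,\xi^0)$ such that
\begin{equation}\label{trans}
\phi\big(t,\xi+h\nu(t,\xi')\big)\le\phi(t,\xi)-c_0h\qquad\text{for }(t,\xi),(t,\xi')\in\mathcal U,\ 0\le h\le h_0.
\end{equation}
In particular, along any absolutely continuous path in $\mathcal U$ with $\dot\xi=\dot\ell\,\nu(t,\xi)$ and $\dot\ell\ge0$, we have
\begin{equation}\label{dphi}
\frac{\dd}{\dd t}\phi(t,\xi(t))\le C_0-c_0\dot\ell(t)\qquad\text{a.\,e.}
\end{equation}

Choose $t_1\in(t_0,T]$ so that $C_1(t_1-t_0)\le h_0$, and so that every path starting at $(t_0,\xi^0)$ with speed at most $C_1\sup|\nu|$ stays in the interior of $\mathcal U$ on $[t_0,t_1]$. For $\ve\ge0$, we call a pair of Lipschitz functions $(\xi,\ell)$ on $[t_0,t_1]$ an \emph{$\ve$-solution} if $\xi(t_0)=\xi^0$, $\ell(t_0)=0$, and almost everywhere
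$$
\dot\xi=\dot\ell\,\nu(t,\xi),\qquad0\le\dot\ell\le C_1,\qquad\phi(t,\xi)\le\ve,\qquad\dot\ell\,\phi(t,\xi)\ge0.
$$
Every solution of \eqref{sko} with these initial values is a $0$-solution. Indeed, the derivative in \eqref{dphi} vanishes a.\,e. on the set where $\phi=0$, so that $\dot\ell\le C_1$. For $k\in\nat$, the penalized system
$$
\dot\xi=\dot\ell\,\nu(t,\xi),\qquad\dot\ell=k\max\{\phi(t,\xi),0\}
$$
has a locally Lipschitz continuous right-hand side. By \eqref{dphi}, its solution satisfies $k\phi\le C_1$, and is therefore a $(C_1/k)$-solution on $[t_0,t_1]$.

We claim that any two $\ve$-solutions satisfy
\begin{equation}\label{stab}
|\xi_1-\xi_2|+|\ell_1-\ell_2|\le C\ve\qquad\text{on }[t_0,t_1].
\end{equation}
Put $\nu_j(t)=\nu(t,\xi_j(t))$, $d=\ell_1-\ell_2$, and $R=\xi_1-\xi_2-d\,\nu_2$. Then $|d|\le h_0$. Since $\nu_2$ is Lipschitz continuous,
\begin{equation}\label{dR}
|\dot R|=\big|\dot\ell_1(\nu_1-\nu_2)-d\,\dot\nu_2\big|\le C(|R|+|d|).
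\end{equation}
At almost every point where $d>0$ and $\dot d>0$, we have $\dot\ell_1>0$. By \eqref{trans},
$$
0\le\phi(t,\xi_1)\le\phi(t,\xi_2+d\,\nu_2)+C_0|R|\le\ve-c_0d+C_0|R|.
$$
Where $d<0$ and $\dot d<0$, the same argument applies to $\xi_2=\xi_1+|d|\nu_2-R$. Thus $\frac{\dd}{\dd t}|d|\le0$ a.\,e. on the set where $c_0|d|>\ve+C_0|R|$, and consequently
$$
c_0|d(t)|\le\ve+C_0\max_{[t_0,t]}|R|.
$$
We insert this into \eqref{dR}. Since $R(t_0)=0$, Gronwall's lemma gives \eqref{stab}.

For $\ve=0$, estimate \eqref{stab} gives local uniqueness. It also shows that the penalized solutions $(\xi_k,\ell_k)$ converge uniformly to a pair $(\xi,\ell)$. Their derivatives converge weakly in $L^2$, so that $\dot\xi=\dot\ell\,\nu(t,\xi)$, $0\le\dot\ell\le C_1$, and $\phi(t,\xi)\le0$. On every compact interval where $\phi(t,\xi)<0$, the functions $\ell_k$ are constant for large $k$. Hence \eqref{sko} holds.
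\end{proof}

\begin{remark}
In \cite[Remark 4.6]{kmr}, the Lipschitz continuity of $\nabla g$ is described as necessary for uniqueness. Theorem \ref{t:smooth} shows that it is not, as long as the assumptions on $G$ are kept. We make no claim here about the Lipschitz dependence on the data in $W^{1,1}$, which is also proved in \cite{kmr}.
\end{remark}

\begin{remark}
The Lipschitz continuity of $\nabla_xG$ in Theorem \ref{t:smooth} cannot be replaced by H\"older continuity. Let $G$ be the function \eqref{Z} for $F=I-\delta J$, with $\delta<1/5$ and small $\ve$. Let $\theta$ be a smooth function with $0\le\theta'\le1$, equal to the identity on $(-\infty,2]$ and constant on $[3,\infty)$. Take $W=X$, $g(\xi)=-\delta J\xi$, and the constraint function $\theta(G(x-w))$, extended by the constant $\theta(3)$ for $|x-w|\ge2$. Conditions (i)--(iii) of Hypothesis \ref{h:G} hold with $c=1$ and $K_1=5$, and the gradient is bounded and H\"older continuous with every exponent $\mu<1$. By Theorem \ref{t:non}, there is no solution for the input \eqref{input} and $\xi_0=0$.
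\end{remark}

\end{document}
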